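# Shubin Lagrangian distributions and unitary Fourier integral operators for nonlinear canonical transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Schulz and Wahlberg identified the kernels of Fourier integral operators with Shubin amplitudes and quadratic phases with Lagrangian distributions on twisted graphs of symplectic matrices. We extend this theorem to nonlinear Lagrangians and non-quadratic phases, with caustics allowed, for all Shubin classes $\Gamma^m_\rho$, $0\le\rho\le1$. We also prove that every symplectomorphism $\chi$ with $D\chi\in\Gamma^0_\rho$ is quantized by an exactly unitary Fourier integral operator. This extends the metaplectic factorization to all such maps. For $\rho=0$ there is no asymptotic calculus, and the proof uses index theory and cancellation over a uniform Roe algebra.

## 1. Introduction

Fix $0\le\rho\le1$. The Shubin class $\Gamma^m_\rho(\mathbb R^k)$ is defined by the estimates $|\partial^\alpha a(z)|\lesssim\langle z\rangle^{m-\rho|\alpha|}$. We write $a^w$ for the Weyl quantization of $a$.

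### Known results

Cappiello, Schulz and Wahlberg [CSW] consider a **linear** symplectic map $\chi$ and its twisted graph
$$\Lambda'_\chi=\{(x,y,\xi,-\eta):(x,\xi)=\chi(y,\eta)\}.$$
Their main result, Theorem 7.2, says that the oscillatory integrals with Shubin amplitudes and quadratic phases parametrizing $\Lambda'_\chi$ are exactly the $\Gamma$-Lagrangian distributions on $\Lambda'_\chi$. They also characterize these kernels by FBI transform estimates (Theorem 5.2), and factor the operators as $b^w\mu(\chi)$ with $\mu(\chi)$ metaplectic (Theorem 4.15). Their Remark 3.1 calls the restriction to quadratic phases crucial for the phase space estimates.

For nonlinear $\chi$, the closest results I know are the following.

* Asada–Fujiwara [AF] and Helffer [He] prove boundedness and composition theorems for non-quadratic phases. Wigner kernels of operators with Shubin amplitudes are studied in [CGRV].
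* Bony [Bo1, Bo2] defines abstract Fourier integral operators in the Weyl–Hörmander calculus and develops their calculus. Tataru [T] uses the Bargmann transform in the setting $\rho=0$. Both show that propagators of suitable Hamiltonians are unitary operators in their classes.
* Cordero, Gröchenig, Nicola and Rodino [CGNR1] study the operators whose Gabor matrix decays away from the graph of $\chi$, which corresponds to $\rho=0$. They prove that the inverse of such an operator, if it exists, is of the same kind. They identify the class with oscillatory integrals under the no-caustics condition $|\det\partial x/\partial y|\ge c>0$. Factorization for linear $\chi$ is treated in [CGNR1, CGNR2].

### Definitions

On $\mathbb R^{2n}$ put $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and set
$$W(x,\xi)g(y)=e^{i\xi\cdot(y-x/2)}g(y-x),\qquad V_gu(z)=(u,W(z)g).$$
Let $B^m$ be the space of $u\in\mathscr S'(\mathbb R^n)$ with $|V_gu(z)|\lesssim\langle z\rangle^m$. It does not depend on $g\in\mathscr S\setminus0$, and $\bigcap_mB^m=\mathscr S$ [G, Ch. 11].

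A *tame embedding* is a smooth map $\gamma:\mathbb R^n\to\mathbb R^k$ with $D\gamma\in\Gamma^0_\rho$ and $|\gamma(t)-\gamma(t')|\gtrsim|t-t'|$. A *tame Lagrangian* is the image $\Lambda$ of a tame embedding $\lambda:\mathbb R^n\to\mathbb R^{2n}$ with $\lambda^*\sigma=0$. We write $d_\gamma$ and $d_\Lambda$ for the distance to these images.

**Definition.** We say $u\in I^m_\rho(\Lambda)$ if
$$p_1^w\cdots p_k^wu\in B^{m-\rho k}$$
for all $k\ge0$ and all smooth $p_j$ with $\nabla p_j\in\Gamma^0_\rho$ and $p_j|_\Lambda=0$.

Choose a real $S$ with $dS=\frac12\sigma(\lambda,d\lambda)$, and put $E(t)=e^{iS(t)}W(\lambda(t))$. Let $\mathcal S^m$ be the space of smooth maps $f:\mathbb R^n\to\mathscr S$ such that $\langle t\rangle^{\rho|\alpha|-m}\partial^\alpha f(t)$ is bounded in $\mathscr S$ for each $\alpha$.

A real function $\varphi(x,\theta)$ on $\mathbb R^{n+N}$, $N\ge0$, is a *phase function for $\Lambda$* if the following hold, where $C=\{\varphi'_\theta=0\}$.

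* **(P1)** $\varphi''\in\Gamma^0_\rho$.
* **(P2)** The matrix $K=(D\varphi'_\theta)^T$ satisfies $|Kv|\gtrsim|v|$ uniformly on $C$, and $\operatorname{dist}(X,C)\lesssim\langle\varphi'_\theta(X)\rangle$ for all $X$.
* **(P3)** The map $(x,\theta)\mapsto(x,\varphi'_x)$ is a bijection $C\to\Lambda$.

For $a\in\Gamma^m_\rho(\mathbb R^{n+N})$ put
$$I_\varphi(a)=\lim_{\varepsilon\to0}\int e^{i\varphi(\cdot,\theta)}a(\cdot,\theta)\kappa(\varepsilon\theta)\,d\theta,\qquad \kappa\in\mathscr S,\quad\kappa(0)=1 .$$
We show in Section 4 that the limit exists in $\mathscr S'$.

### Results

**Theorem 1.** *Let $\Lambda$ be a tame Lagrangian, $m\in\mathbb R$ and $g\in\mathscr S\setminus0$. For $u\in\mathscr S'(\mathbb R^n)$ the following are equivalent.*

**(a)** $u\in I^m_\rho(\Lambda)$.

**(b)** *The function $F(t,w)=e^{-iS(t)-\frac i2\sigma(\lambda(t),w)}V_gu(\lambda(t)+w)$ satisfies*
$$|\partial_t^\alpha F(t,w)|\le C_{\alpha\nu}\langle t\rangle^{m-\rho|\alpha|}\langle w\rangle^{M_\alpha}\langle d_\Lambda(\lambda(t)+w)\rangle^{-\nu}$$
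*for all $\alpha$ and $\nu$, with $M_\alpha$ independent of $\nu$.*

**(c)** $u=\mathcal Ef:=\int E(t)f(t)\,dt$ *for some $f\in\mathcal S^m$.*

*If $\varphi$ is any phase function for $\Lambda$, they are also equivalent to*

**(d)** $u=I_\varphi(a)$ *for some $a\in\Gamma^m_\rho(\mathbb R^{n+N})$.*

Let $\mathcal G_\rho$ be the set of symplectic diffeomorphisms $\chi$ of $\mathbb R^{2d}$ with $D\chi\in\Gamma^0_\rho$. A symplectic matrix and its inverse have the same norm. Hence these maps are bi-Lipschitz, they form a group, and $\Lambda'_\chi$ is tame. Let $\mathscr I^m_\rho(\chi)$ be the space of operators with kernel in $I^m_\rho(\Lambda'_\chi)$.

**Theorem 2.** *For every $\chi\in\mathcal G_\rho$ there is an operator $U_\chi\in\mathscr I^0_\rho(\chi)$ that is unitary on $L^2(\mathbb R^d)$. For every $m$,*
$$\mathscr I^m_\rho(\chi)=\{b^wU_\chi:b\in\Gamma^m_\rho\}=\{U_\chi b^w:b\in\Gamma^m_\rho\}.$$
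*If $\nabla a\in\Gamma^k_\rho$, then $U_\chi^*a^wU_\chi-(a\circ\chi)^w$ has Weyl symbol in $\Gamma^{k-\rho}_\rho$.*

In particular, for any one phase function $\varphi$ for $\Lambda'_\chi$,
$$\{I_\varphi(a):a\in\Gamma^m_\rho\}=I^m_\rho(\Lambda'_\chi)=\{\text{kernels of }b^wU_\chi:\ b\in\Gamma^m_\rho\}.\tag{1}$$

### What is new

Taking $\varphi=0$ and $N=0$ in Theorem 1 gives $I^m_\rho(\mathbb R^n\times0)=\Gamma^m_\rho(\mathbb R^n)$. Our definition is metaplectically covariant. By [CSW, Corollary 6.12], it therefore agrees with theirs for linear $\Lambda$. Their quadratic phases satisfy (P1)–(P3). So Theorems 7.2 and 4.15 of [CSW] are the linear case of (1).

Theorem 1 also covers every $\varphi(x,y,\theta)$ that satisfies (P1) and the Asada–Fujiwara condition
$$\left|\det\begin{pmatrix}\varphi''_{xy}&\varphi''_{x\theta}\\ \varphi''_{\theta y}&\varphi''_{\theta\theta}\end{pmatrix}\right|\ge c>0.$$
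Indeed, by Hadamard's theorem $G_1=(x,\varphi'_x,\varphi'_\theta)$ and $G_2=(y,-\varphi'_y,\varphi'_\theta)$ are then bi-Lipschitz diffeomorphisms. The identity $G_1G_2^{-1}(t,0)=(\chi(t),0)$ defines $\chi\in\mathcal G_\rho$, and (P2) and (P3) follow. For $\rho=0$ and smooth amplitudes, this extends the identification in [CGNR1] to maps with caustics. Theorem 1 does not require $\Lambda$ to be a graph.

The main assertion of Theorem 2 is the existence of $U_\chi$. It assumes no small parameter, phase function or generating Hamiltonian. I know of no earlier result giving even an invertible element of $\mathscr I^0_0(\chi)$ for every $\chi\in\mathcal G_0$. The following example shows that this generality goes beyond phase functions and flows with bounded Hessian.

**Proposition 3.** *The map $\chi(\zeta)=e^{i\log\langle\zeta\rangle}\zeta$ of $\mathbb C=\mathbb R^2$ lies in $\mathcal G_1$. Its twisted graph has no phase function, for any $N$ and $\rho$. It is not the time-one map of a time-dependent Hamiltonian with bounded Hessian.*

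The definition by iterated regularity follows [Hö, §25.1], and the use of wave packets goes back to [CF]. The composition and Egorov rules of Section 5 are of a known type [Bo1, Bo2, T, CGNR1]; we prove the versions we need. Section 7 uses ideas of Roe [Ro], Bass [Ba] and Rieffel [Ri].

## 2. Preliminaries

We use the following standard facts [F, G]. With $\|g\|_{L^2}=1$,
$$W(z)W(w)=e^{\frac i2\sigma(z,w)}W(z+w),\qquad W(z)^{-1}a^wW(z)=a(z+\cdot)^w,$$
$$u=(2\pi)^{-n}\int V_gu(z)W(z)g\,dz.\tag{2}$$
Formula (2) gives $|V_hu|\lesssim|V_gu|*|V_hg|$. So if the estimate
$$|V_gu(z)|\lesssim\langle z\rangle^m\langle d_\Lambda(z)\rangle^{-\nu}\tag{3}$$
holds for one nonzero window, it holds uniformly for windows in any bounded subset of $\mathscr S$. The choice of $S$ gives
$$\partial_jE(t)=iE(t)\,\ell_j(t,\cdot)^w,\qquad \ell_j(t,w)=\sigma(\partial_j\lambda(t),w).\tag{4}$$

Let $\mathcal P^m$ be the class of smooth functions $q(t,w)$ with
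$$|\partial_t^\alpha\partial_w^\beta q|\le C_{\alpha\beta}\langle t\rangle^{m-\rho|\alpha|}\langle w\rangle^{M_\alpha},$$
where $M_\alpha$ is independent of $\beta$. We write $q^w$ for $q(t,\cdot)^w$. Three facts will be used repeatedly.

**(F1)** Let $\gamma$ be tame and $a\in\Gamma^m_\rho$. Then $a(\gamma(t)+\tau w)\in\mathcal P^m$, uniformly for $0\le\tau\le1$. This follows from the chain rule, Peetre's inequality and $\langle\gamma(t)\rangle\asymp\langle t\rangle$. Consequently, if $D^ka\in\Gamma^m_\rho$, then $a(\gamma(t)+w)$ minus its Taylor polynomial of degree $k-1$ in $w$ lies in $\mathcal P^m$.

**(F2)** If $q\in\mathcal P^k$, then $q^w\mathcal S^m\subset\mathcal S^{m+k}$, because bounded subsets of $\Gamma^M_0$ quantize to equicontinuous families on $\mathscr S$. Multiplication by $e^{iq}$ preserves $\mathcal S^m$ if $q\in\mathcal P^0$ is real.

**(F3)** A family of symplectic matrices $A(t)$ with entries in $\Gamma^0_\rho$ has a continuous metaplectic lift $\mu(t)$, with $\mu W(z)\mu^{-1}=W(Az)$. The lift stays in a compact subset of the metaplectic group, so the operators $\mu(t)^{\pm1}$ are equicontinuous on $\mathscr S$. Moreover $\partial_j\mu=i\mu q_j^w$, where $q_j$ is a quadratic form whose coefficients are linear in $A^{-1}\partial_jA\in\Gamma^{-\rho}_\rho$. Hence $\mu^{\pm1}$ preserve $\mathcal S^m$.

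**Lemma 4.** *For a tame embedding $\gamma$ there is a smooth $\psi>0$ with $\int\psi(t,z-\gamma(t))\,dt=1$ for all $z$, such that*
$$|\partial_t^\alpha\partial_w^\beta\psi(t,w)|\le C_{\alpha\beta\nu}\langle t\rangle^{-\rho|\alpha|}\langle w\rangle^{M_\alpha-\nu}\langle d_\gamma(\gamma(t)+w)\rangle^{\nu}$$
*for all $\nu\ge0$, with $M_\alpha$ independent of $\beta$ and $\nu$.*

*Proof.* Put $\delta(t,s)=\gamma(t+s)-\gamma(t)$. Then $\delta\in\mathcal P^0$ and $|\delta|\asymp|s|$. Define
$$\psi(t,w)=e^{-\langle w\rangle}/Z(t,w),\qquad Z(t,w)=\int e^{-\langle w-\delta(t,s)\rangle}ds .$$
Since $Z(t,z-\gamma(t))=\int e^{-\langle z-\gamma(t')\rangle}dt'$, the integral identity holds.

Let $r=d_\gamma(\gamma(t)+w)\le|w|$. Integrating over a unit ball around a minimizing $s$ gives $Z\gtrsim e^{-r}$. We always have $|w-\delta|\ge r$. For suitable constants, we have $|w-\delta|\ge r+c|s|$ when $|s|\ge C|w|$. Hence
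$$|\partial_t^\alpha\partial_w^\beta Z|\lesssim\langle t\rangle^{-\rho|\alpha|}\int\langle s\rangle^{M'_\alpha}e^{-|w-\delta|}ds\lesssim\langle t\rangle^{-\rho|\alpha|}\langle w\rangle^{M'_\alpha+n}Z .$$
For $\alpha=0$ we have the better bound $|\partial^\beta_wZ|\lesssim Z$. The quotient rule now gives
$$|\partial_t^\alpha\partial_w^\beta\psi|\lesssim\langle t\rangle^{-\rho|\alpha|}\langle w\rangle^{M_\alpha}e^{r-|w|}.$$
Finally, $e^{r-|w|}\lesssim\langle r\rangle^\nu\langle w\rangle^{-\nu}$. ∎

**Lemma 5.** *(i) If $\gamma$ is a tame embedding, every $b\in\Gamma^m_\rho(\mathbb R^n)$ equals $a\circ\gamma$ for some $a\in\Gamma^m_\rho(\mathbb R^k)$.*

*(ii) If $\Lambda$ is a tame Lagrangian, there are real functions $p_0,\dots,p_n$ vanishing on $\Lambda$, with $\nabla p_j\in\Gamma^0_\rho$, such that $\sum|p_j|\gtrsim d_\Lambda$ and $dp_j(\lambda(t))=\ell_j(t,\cdot)$ for $j\ge1$.*

*Proof.* Let $\Omega=\{d_\gamma(z)<\varepsilon\langle z\rangle^\rho\}$ with $\varepsilon$ small. For $z\in\Omega$, all minimizers of $t\mapsto\frac12|z-\gamma(t)|^2$ lie in one ball of radius $O(\varepsilon\langle z\rangle^\rho)$. On this ball $|z-\gamma(t)|\lesssim\varepsilon\langle z\rangle^\rho$ and $\langle t\rangle\asymp\langle z\rangle$. So the Hessian
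$$H=D\gamma^TD\gamma-(z-\gamma)\cdot D^2\gamma=D\gamma^TD\gamma+O(\varepsilon)$$
is uniformly positive there. The minimizer $t_*(z)$ is therefore unique and smooth, and $Dt_*=H^{-1}D\gamma^T$. Differentiating this identity repeatedly shows that $Dt_*$ satisfies the $\Gamma^0_\rho$ estimates on $\Omega$, and that $v(z)=z-\gamma(t_*(z))$ satisfies the $\Gamma^\rho_\rho$ estimates there.

Take $\kappa_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Put $\kappa_1=\kappa_0\big(|v|^2\varepsilon^{-2}\langle z\rangle^{-2\rho}\big)$, extended by zero. Then $\kappa_1\in\Gamma^0_\rho$, and $a=\kappa_1\cdot(b\circ t_*)$ proves (i).

For (ii), take $\gamma=\lambda$. Let $\Delta$ be a regularized distance to $\Lambda$, so that $\Delta\asymp d_\Lambda$ and $|\partial^\alpha\Delta|\lesssim d_\Lambda^{1-|\alpha|}$ off $\Lambda$ [St, Ch. VI, Theorem 2]. Put
$$p_0=(1-\kappa_1)\Delta,\qquad p_j=\kappa_1\,\sigma(\partial_j\lambda(t_*),v)\quad(j\ge1).$$
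The symbol estimates follow from those above and from $d_\Lambda\gtrsim\langle z\rangle^\rho$ on $\operatorname{supp}(1-\kappa_1)$. Since $v$ is orthogonal to the Lagrangian plane $T_{\lambda(t_*)}\Lambda$, we have $\sum_{j\ge1}|p_j|\gtrsim\kappa_1|v|$. The formula for $dp_j$ holds because $\sigma$ vanishes on $T\Lambda$. ∎

**Lemma 6.** *Let $q=\ell+r$, where $r\in\mathcal P^{k-\rho}$ and $\ell(t,\cdot)$ is a linear form that vanishes on $T_{\lambda(t)}\Lambda$ and has coefficients in $\Gamma^k_\rho$. Then $\mathcal E(q^wf)\in\mathcal E\mathcal S^{m+k-\rho}$ for $f\in\mathcal S^m$.*

*Proof.* The term $r$ is handled by (F2). The $\ell_j$ form a basis of the annihilator of $T\Lambda$, with uniformly invertible Gram matrix. So $\ell=\sum c_j\ell_j$ with $c_j\in\Gamma^k_\rho$. By (4) and integration by parts,
$$\mathcal E(\ell_j^wc_jf)=i\mathcal E(\partial_j(c_jf)).$$
There are no boundary terms, since $(E(t)f(t),h)$ decreases rapidly in $t$ for $h\in\mathscr S$. ∎

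## 3. Equivalence of (a), (b) and (c)

Normalize $\|g\|_{L^2}=1$, and note that $F(t,w)=(E(t)^{-1}u,W(w)g)$.

**(c)⇒(a).** If $f(t)/\beta(t)$ is bounded in $\mathscr S$ for a positive, polynomially bounded function $\beta$, then for every $\nu$
$$|V_g\mathcal Ef(z)|\lesssim\int\beta(t)\langle z-\lambda(t)\rangle^{-\nu}dt.\tag{5}$$
If $\lambda(t_0)$ is a point of $\Lambda$ nearest to $z$, then $|t-t_0|\lesssim|z-\lambda(t)|$. So (5) gives $\mathcal E\mathcal S^m\subset B^m$.

Suppose $\nabla p\in\Gamma^0_\rho$ and $p|_\Lambda=0$. Then $p^w\mathcal Ef=\mathcal E(q^wf)$ with $q(t,w)=p(\lambda(t)+w)$. By (F1), Lemma 6 applies with $k=0$. Thus $p^w\mathcal E\mathcal S^m\subset\mathcal E\mathcal S^{m-\rho}$, and (a) follows by iteration.

**(a)⇒(b).** We first prove (3) for all $u\in I^m_\rho(\Lambda)$, by induction on $\nu$. The case $\nu=0$ is part of the definition. With $p_j$ from Lemma 5,
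$$p_j(z)V_gu(z)=V_g(p_j^wu)(z)-V_{g_z}u(z),\qquad g_z=(p_j(z+\cdot)-p_j(z))^wg .$$
The windows $g_z$ are bounded in $\mathscr S$, and $p_j^wu\in I^{m-\rho}_\rho(\Lambda)\subset I^m_\rho(\Lambda)$. Since $\sum|p_j|\gtrsim d_\Lambda$, this gives the induction step.

By (F1), $p_j(\lambda(t)+w)=\ell_j+r_j$ with $r_j\in\mathcal P^{-\rho}$, for $j\ge1$. So (4) gives
$$\partial_j(E^{-1}u)=-i\ell_j^wE^{-1}u=-iE^{-1}p_j^wu+ir_j^wE^{-1}u.\tag{6}$$
By induction, $\partial^\alpha(E^{-1}u)$ is a finite sum of terms $q_1^w\cdots q_l^wE^{-1}u'$, where
$$q_i\in\mathcal P^{m_i},\qquad u'\in I^{m'}_\rho(\Lambda),\qquad m'+\textstyle\sum m_i=m-\rho|\alpha|.$$
The pairing of such a term with $W(w)g$ has modulus $|V_hu'(\lambda(t)+w)|$, where
$$h=\bar q_l(t,w+\cdot)^w\cdots\bar q_1(t,w+\cdot)^wg .$$
For some $M$, the functions $\langle t\rangle^{-\sum m_i}\langle w\rangle^{-M}h$ are bounded in $\mathscr S$. Estimate (3) for $u'$ and Peetre's inequality give (b).

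**(b)⇒(c).** Insert the partition of unity of Lemma 4, for $\gamma=\lambda$, into (2). Fubini's theorem gives $u=\mathcal Ef$ with
$$f(t)=(2\pi)^{-n}\int\psi(t,w)F(t,w)W(w)g\,dw .$$
By (b) and Lemma 4, $|\partial_t^\alpha(\psi F)|\lesssim\langle t\rangle^{m-\rho|\alpha|}\langle w\rangle^{-\nu}$ for every $\nu$. Hence $f\in\mathcal S^m$. ∎

**Remark 7.** For $\rho=0$, we have $u\in I^m_0(\Lambda)$ if and only if (3) holds for all $\nu$. To deduce (b) from (3), use only the first equality in (6), with $\ell_j\in\mathcal P^0$.

## 4. Equivalence of (c) and (d)

When $N=0$, all integrations and factors in the variable $\eta$ below are omitted.

### The critical set

Put $G(x,\theta)=(x,\varphi'_x,\varphi'_\theta)$. By (P2), $C$ is an $n$-dimensional manifold and $DG$ is uniformly injective at its points. By (P3), $G$ maps $C$ diffeomorphically onto $\Lambda\times0$. Define $\gamma:\mathbb R^n\to C$ by $G(\gamma(t))=(\lambda(t),0)$. Then
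$$D\gamma=(DG^TDG)^{-1}DG^T\binom{D\lambda}{0}$$
is bounded. Since $G$ is Lipschitz, $\gamma$ is bi-Lipschitz. Differentiating the formula shows that $\gamma$ is tame.

Write $\lambda(t)=(x(t),\xi(t))$. Since $d(\varphi\circ\gamma)=\xi\cdot dx$, we may take $S=\varphi\circ\gamma-\frac12x\cdot\xi$. Then
$$(E(t)h)(x(t)+y)=e^{i\varphi(\gamma(t))+i\xi(t)\cdot y}h(y).\tag{7}$$
For $w=(y,\eta)\in\mathbb R^{n+N}$ put
$$R(t,w)=\varphi(\gamma(t)+w)-\varphi(\gamma(t))-\xi(t)\cdot y .$$
By (F1), $R\in\mathcal P^0$. Its $w$-derivatives of order at least two are bounded.

### Proof of (d)⇒(c)

Take $\psi$ from Lemma 4 for this $\gamma$. For $q\in\mathcal P^m$ consider the oscillatory integral
$$f_q(t,y)=\int e^{iR}\psi q\,d\eta .$$
We have $\partial_t^\alpha\partial_y^\beta(e^{iR}\psi q)=e^{iR}b$, where every $\eta$-derivative of $b$ is
$$O\big(\langle t\rangle^{m-\rho|\alpha|}\langle w\rangle^{M-\nu}\langle d_\gamma(\gamma(t)+w)\rangle^\nu\big)$$
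for all $\nu$. Here $M$ is independent of $\nu$ and of the order of the $\eta$-derivative.

The operator $\mathcal L=\langle R'_\eta\rangle^{-2}(1-iR'_\eta\cdot\partial_\eta)$ fixes $e^{iR}$. The coefficients of $(\mathcal L^T)^\nu$ are $O(\langle R'_\eta\rangle^{-\nu})$, hence $O(\langle d_\gamma\rangle^{-\nu})$ by (P2). After $\nu$ integrations by parts, the integrand is $O(\langle t\rangle^{m-\rho|\alpha|}\langle w\rangle^{M-\nu})$.

These bounds are uniform when a cutoff $\kappa(\varepsilon\eta)$ is inserted. So $f_q$ is well defined and belongs to $\mathcal S^m$. By dominated convergence, $\mathcal Ef_q$ converges in $\mathscr S'$ whenever $q$ converges in $C^\infty$ with uniform $\mathcal P^m$ bounds.

For amplitudes decreasing rapidly in $\theta$, (7) and Fubini's theorem give
$$I_\varphi(a)=\mathcal Ef_q,\qquad q(t,w)=a(\gamma(t)+w).\tag{8}$$
For general $a\in\Gamma^m_\rho$, the amplitudes $\kappa(\varepsilon\theta)a$ are bounded in $\Gamma^m_0$. The continuity statement, applied with $\rho=0$, shows that $I_\varphi(a)$ exists and satisfies (8). This proves (c).

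### Proof of (c)⇒(d) for $\rho=0$

Fix $h_0\in\mathscr S(\mathbb R^N)$ with $\int h_0=1$. Given $f\in\mathcal S^m$, put
$$b(t,y,\eta)=e^{-iR(t,y,\eta)}f(t,y)h_0(\eta),\qquad a(X)=\int b(t,X-\gamma(t))\,dt .$$
Then $b\in\mathcal S^m$, so $a\in\Gamma^m_0$. If $f$ has compact support in $t$, then (7) and Fubini's theorem give $I_\varphi(a)=\mathcal Ef$. The general case follows by truncating in $t$ and using the continuity just proved.

### Proof of (c)⇒(d) for $\rho>0$

*Step 1: a principal symbol.* Let $J(x,\xi)=(-\xi,x)$. The matrix
$$A(t)=\big(D\lambda,\ JD\lambda(D\lambda^TD\lambda)^{-1}\big)$$
is symplectic, with entries in $\Gamma^0_\rho$. Its lift $\mu(t)$ satisfies $\ell_j^w\mu=\mu\,i\partial_{y_j}$.

Fix $h\in\mathscr S(\mathbb R^n)$ with $\int h=1$. Taylor's formula on the Fourier side gives continuous linear maps $L_j$ on $\mathscr S$ with $v-(\int v)h=\sum i\partial_jL_jv$. For $f\in\mathcal S^m$ put
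$$\mathfrak s(f)(t)=\int\mu(t)^{-1}f(t)\,dy\in\Gamma^m_\rho .$$
Then $f-\mathfrak s(f)\mu h=\sum\ell_j^w\mu L_j\mu^{-1}f$. By Lemma 6,
$$\mathcal Ef\equiv\mathcal E(\mathfrak s(f)\mu h)\pmod{I^{m-\rho}_\rho(\Lambda)}.\tag{9}$$
Put $e=\mathfrak s(f_1)\in\Gamma^0_\rho$, where $f_1$ is $f_q$ for $q=1$. Since $a(\gamma(t)+w)-a(\gamma(t))\in\mathcal P^{m-\rho}$, formulas (8) and (9) give
$$I_\varphi(a)\equiv\mathcal E\big((a\circ\gamma)\,e\,\mu h\big)\pmod{I^{m-\rho}_\rho(\Lambda)}.\tag{10}$$

*Step 2: $|e(t)|$ is bounded below for large $|t|$.* Suppose that $|t_k|\to\infty$ and $e(t_k)\to0$. Let $g(y)=e^{-|y|^2/2}$. Since $\nabla e\to0$ at infinity, (5) and (10) give
$$|(I_\varphi(1),E(t_k)g)|\lesssim\int\big(|e(t_k+s)|+\langle t_k+s\rangle^{-\rho}\big)\langle s\rangle^{-n-1}ds\longrightarrow0.\tag{11}$$
By (7), the pairing on the left is the oscillatory integral $\int e^{iR(t_k,w)}g(y)\,dw$.

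We claim that
$$|w|\lesssim\langle y\rangle+|R'_w(t,w)|\tag{12}$$
uniformly in $t$. Let $X=\gamma(t)+w$, and let $\gamma(t')$ be a point of $C$ nearest to $X$. Then $|X-\gamma(t')|\lesssim\langle R'_\eta\rangle$ by (P2). Also
$$|\gamma(t')-\gamma(t)|\lesssim|G(\gamma(t'))-G(\gamma(t))|\lesssim|X-\gamma(t')|+|G(X)-G(\gamma(t))|,$$
and $G(X)-G(\gamma(t))=(y,R'_w)$. This proves (12).

Integrate by parts $\nu$ times using $\langle R'_w\rangle^{-2}(1-iR'_w\cdot\partial_w)$. By (12), the resulting integrands are $O(\langle w\rangle^{-\nu})$ uniformly in $k$. Since $\varphi'''\to0$ at infinity, a subsequence of $R(t_k,\cdot)$ converges in $C^\infty$ to a real quadratic form $Q$. By (P2), the last $N$ columns of $Q''$ are linearly independent.

The matrix $Z=\operatorname{diag}(I_n,0)-iQ''$ has nonnegative real part and is invertible. Indeed, if $Zv=0$, then $\operatorname{Re}(Zv,v)=0$ forces the first $n$ components of $v$ to vanish, and independence of the last columns gives $v=0$. Along the subsequence, our integrals therefore converge to the Gaussian integral
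$$\int e^{iQ(w)}g(y)\,dw=(2\pi)^{(n+N)/2}(\det Z)^{-1/2}\ne0 .$$
This contradicts (11).

*Step 3: iteration.* Let $u=\mathcal Ef$ with $f\in\mathcal S^m$. By Step 2 and Lemma 5(i), there is $a_0\in\Gamma^m_\rho$ with $a_0\circ\gamma=\mathfrak s(f)/e$ for large $|t|$. By (9) and (10), $u-I_\varphi(a_0)\in I^{m-\rho}_\rho(\Lambda)$.

Iterating gives amplitudes $a_j\in\Gamma^{m-j\rho}_\rho$. Let $a\sim\sum a_j$ be an asymptotic sum. Then $v=u-I_\varphi(a)\in\bigcap_kB^k=\mathscr S$. As in [CSW, Lemma 4.4], $v=I_\varphi(e^{-i\varphi}\,v\otimes h_0)$, and this amplitude is a Schwartz function. Theorem 1 is proved. ∎

## 5. Operators, and reduction of Theorem 2

Let $\chi\in\mathcal G_\rho$ and parametrize $\Lambda'_\chi$ by $t=(y,\eta)\in\mathbb R^{2d}$. Then
$$dS=\tfrac12\sigma(\chi,d\chi)-\tfrac12\sigma(t,dt).$$
By Theorem 1(c), $T\in\mathscr I^m_\rho(\chi)$ if and only if
$$T=\int e^{iS(t)}W(\chi(t))\,\Phi(t)\,W(t)^{-1}dt,\tag{13}$$
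where the kernels of the operators $\Phi(t)$ form an element of $\mathcal S^m$. Taking adjoints and substituting $t=\chi^{-1}(z)$ shows that $T^*\in\mathscr I^m_\rho(\chi^{-1})$.

From now on $g(y)=\pi^{-d/4}e^{-|y|^2/2}$. For a continuous operator $T:\mathscr S\to\mathscr S'$ put
$$T_t=e^{-iS(t)}W(\chi(t))^{-1}TW(t).$$
If $T$ is given by (13), the Weyl relations yield
$$T_t=\int e^{i\omega(t,s)}W(\delta(t,s))\,\Phi(t+s)\,W(s)^{-1}ds,\tag{14}$$
where
$$\delta(t,s)=\chi(t+s)-\chi(t),\qquad \omega(t,s)=\tfrac12\int_0^1\sigma\big(\delta(t,rs),D\chi(t+rs)s\big)\,dr .$$
Both $\delta$ and $\omega$ lie in $\mathcal P^0$.

**Lemma 8.** *If $T\in\mathscr I^m_\rho(\chi)$, then $T$ is continuous on $\mathscr S$, and $t\mapsto T_tf(t)$ lies in $\mathcal S^{m+k}$ for every $f\in\mathcal S^k$. Conversely, if $t\mapsto T_tg$ lies in $\mathcal S^m$, then $T\in\mathscr I^m_\rho(\chi)$.*

*Proof.* Since $\Phi$ has Schwartz kernels, every Schwartz seminorm of $\partial_t^\alpha[\Phi(t+s)W(s)^{-1}f(t)]$ is $O(\langle t\rangle^{m+k-\rho|\alpha|}\langle s\rangle^{-\nu})$ for all $\nu$. The operators $\partial_t^\alpha[e^{i\omega}W(\delta)]$ act on $\mathscr S$ with bounds $\langle t\rangle^{-\rho|\alpha|}$ times powers of $\langle s\rangle$. So (14) gives $T_tf(t)\in\mathcal S^{m+k}$. By (2),
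$$Tu=(2\pi)^{-d}\int(u,W(t)g)\,e^{iS(t)}W(\chi(t))T_tg\,dt .$$
This formula gives both the continuity on $\mathscr S$ and the converse. ∎

We record four consequences.

**(i) Composition.** For $\chi_1\chi_2$ take $S=S_1\circ\chi_2+S_2$. Then $(TT')_t=T_{\chi_2(t)}T'_t$. The classes $\mathcal S^m$ are invariant under changes of the variable $t$ by elements of $\mathcal G_\rho$. So Lemma 8 gives
$$\mathscr I^{m_1}_\rho(\chi_1)\,\mathscr I^{m_2}_\rho(\chi_2)\subset\mathscr I^{m_1+m_2}_\rho(\chi_1\chi_2).$$

**(ii) The identity map.** We have $\mathscr I^m_\rho(\mathrm{id})=\{b^w:b\in\Gamma^m_\rho\}$. Indeed, the map from Weyl symbols to kernels is a multiple of a metaplectic operator whose symplectic matrix sends $\mathbb R^{2d}\times0$ to $\Lambda'_{\mathrm{id}}$.

**(iii) Gabor matrices.** Every $T\in\mathscr I^0_\rho(\chi)$ satisfies
$$|(TW(t)g,W(z)g)|\lesssim\langle z-\chi(t)\rangle^{-\nu}\quad\text{for all }\nu.\tag{15}$$
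This is (3) for the kernel of $T$. By Schur's test, $T$ is bounded on $L^2$. By Remark 7, (15) characterizes $\mathscr I^0_0(\chi)$.

**(iv) Egorov's rule.** If $\nabla a\in\Gamma^k_\rho$ and $T\in\mathscr I^0_\rho(\chi)$, then $a^wT-T(a\circ\chi)^w\in\mathscr I^{k-\rho}_\rho(\chi)$. Indeed, its kernel is $p^w$ applied to the kernel of $T$, where
$$p(x,y,\xi,\eta)=a(x,\xi)-a(\chi(y,-\eta))$$
vanishes on $\Lambda'_\chi$. Apply (F1) to each of the two terms of $p$, and then Lemma 6.

If a unitary $U_\chi\in\mathscr I^0_\rho(\chi)$ exists, the rest of Theorem 2 follows from (i), (ii), (iv) and the identities $T=(TU_\chi^*)U_\chi=U_\chi(U_\chi^*T)$.

**It suffices to find $T\in\mathscr I^0_\rho(\chi)$ that is invertible on $L^2$.** In that case $T^*T=a^w$ with $a\in\Gamma^0_\rho$. Beals' theorem [Be] says that the inverse of an $L^2$-invertible operator with symbol in $\Gamma^0_0$ again has its symbol in $\Gamma^0_0$. The seminorms of that symbol are controlled by those of the original symbol and by the norm of the inverse.

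Thus the symbols $b_\zeta$ of $(a^w-\zeta)^{-1}$ are bounded in $\Gamma^0_0$ for $\zeta$ on a contour in $\operatorname{Re}\zeta>0$ around the spectrum. Iterating $\partial b_\zeta=-b_\zeta\#\partial a\#b_\zeta$, and using $\Gamma^k_0\#\Gamma^l_0\subset\Gamma^{k+l}_0$, shows that they are bounded in $\Gamma^0_\rho$. By Cauchy's formula, $(T^*T)^{-1/2}$ has its symbol in $\Gamma^0_\rho$. We may then take $U_\chi=T(T^*T)^{-1/2}$.

## 6. An invertible operator for $\rho>0$

Let $\mu(t)$ be a lift of $D\chi(t)$ as in (F3). For $0<\tau\le1$ put
$$\chi_\tau(t)=\tau^{-1}\chi(\tau t),\quad S_\tau(t)=\tau^{-2}S(\tau t),\quad\mu_\tau(t)=\mu(\tau t),\quad\varepsilon(t)=\tau\langle\tau t\rangle^{-\rho}.$$
Define $T=T^{(\tau)}\in\mathscr I^0_\rho(\chi_\tau)$ by (13), with $\Phi(t)u=(2\pi)^{-d}(u,g)\mu_\tau(t)g$.

All estimates below are uniform in $\tau$. The maps $\chi_\tau$ are uniformly bi-Lipschitz, and the functions $\mu_\tau(t)g$ are bounded in $\mathscr S$. So (13) shows that (15) holds uniformly, and $\|T\|$ is uniformly bounded.

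For $0\le r\le1$ we have $|D^2\chi_\tau(t+rs)|\lesssim\varepsilon(t)\langle s\rangle$. Hence
$$|\delta-D\chi_\tau(t)s|\lesssim\varepsilon(t)\langle s\rangle^3,\qquad|\omega|\lesssim\varepsilon(t)\langle s\rangle^4,\qquad\|(\mu_\tau(t+s)-\mu_\tau(t))g\|\lesssim\varepsilon(t)\langle s\rangle^2 .$$
It follows that $k_{t,s}=e^{i\omega}\mu_\tau(t)^{-1}W(\delta)\mu_\tau(t+s)g$ satisfies
$$\|k_{t,s}-W(s)g\|\lesssim\varepsilon(t)\langle s\rangle^4.$$
Put $N_t=\mu_\tau(t)^{-1}T_t$. By (14) and (2),
$$(N_t-1)h=(2\pi)^{-d}\int(h,W(s)g)\,(k_{t,s}-W(s)g)\,ds .$$

Let $h$ range over a bounded subset of $\mathscr S$. The formula gives $\|(N_t-1)h\|\lesssim\varepsilon(t)$. Since $|\delta|\asymp|s|$, we also have $|(h,k_{t,s}-W(s)g)|\lesssim\langle s\rangle^{-\nu}$. Taking the adjoint of the formula gives
$$\|(N_t^*-1)h\|\lesssim\int\min\big(\varepsilon(t)\langle s\rangle^4,\langle s\rangle^{-\nu}\big)\,ds\lesssim\varepsilon(t)^{1/2}.$$

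Now
$$W(t)^{-1}T^*TW(t)=N_t^*N_t,\qquad W(\chi_\tau(t))^{-1}TT^*W(\chi_\tau(t))=\mu_\tau(t)N_tN_t^*\mu_\tau(t)^{-1},$$
and $\varepsilon(\chi_\tau(t))\asymp\varepsilon(t)$. Let $R_\tau$ denote either $T^*T-1$ or $TT^*-1$. We obtain $\|R_\tau W(z)g\|\lesssim\varepsilon(z)^{1/2}$. By (15) and (2), the Gabor matrix of $R_\tau$ also decreases rapidly off the diagonal. The geometric mean of these two bounds is
$$|(R_\tau W(z)g,W(z')g)|\lesssim\varepsilon(z)^{1/4}\langle z-z'\rangle^{-\nu}.\tag{16}$$

By Schur's test, $\|R_\tau\|\lesssim\tau^{1/4}$. So $T^{(\tau)}$ is invertible for small $\tau$.

The matrix in (16) is continuous in $(\tau,z,z')$. Since $\rho>0$, the operators obtained by truncating it to large balls converge in norm, locally uniformly in $\tau\in(0,1]$. Hence $R_\tau$ is a norm continuous family of compact operators, and each $T^{(\tau)}$ is Fredholm.

The nonzero eigenvalues of $T^*T$ and $TT^*$ agree, with multiplicity. So for any $0<c<1$,
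$$\operatorname{ind}T=\operatorname{rank}1_{[0,c)}(T^*T)-\operatorname{rank}1_{[0,c)}(TT^*).$$
Choosing $c$ outside both spectra at a given $\tau$ shows that the index is locally constant in $\tau$. Therefore $\operatorname{ind}T^{(1)}=0$.

By (16), $R_1$ maps $B^m$ into $B^{m-\rho/4}$. An element $u$ of the null space of $T^{(1)}$ or of its adjoint lies in $L^2\subset B^0$ and satisfies $u=-R_1u$. Hence $u\in\mathscr S$. We can therefore make $T^{(1)}$ invertible by adding a finite rank operator with Schwartz kernel. The sum still lies in $\mathscr I^0_\rho(\chi)$. ∎

## 7. An invertible operator for $\rho=0$

The errors in (16) now need not be small or compact. Instead, we show that the Bargmann projection and its transport by $\chi$ are equivalent in an algebra of almost local operators.

Let $H=L^2(\mathbb R^{2d})$. The map $V=(2\pi)^{-d/2}V_g$ is an isometry of $L^2(\mathbb R^d)$ into $H$. Define a unitary operator on $H$ and two projections by
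$$\mathcal UF(t)=e^{-iS(t)}F(\chi(t)),\qquad P_0=VV^*,\qquad P_1=\mathcal UP_0\mathcal U^{-1}.$$
Put $\nabla_v=\partial_v-\frac i2\sigma(z,v)$. The equation for $S$ gives
$$\mathcal U\nabla_v\mathcal U^{-1}=\nabla_{(D\chi(t))^{-1}v}.\tag{17}$$
The magnetic translations $\Theta_kF(z)=e^{-\frac i2\sigma(k,z)}F(z+k)$ commute with $\nabla_v$ for constant $v$. Let $H^1=\{F\in H:\nabla_vF\in H\text{ for all }v\}$.

### Step 1: the algebra

We have $|(W(z)g,W(z')g)|=e^{-|z-z'|^2/4}$. Fix $L$ so large that, with $X=L\mathbb Z^{2d}$, the Gram matrix of the family
$$W(z)g,\qquad z\in X\cup(X+\tfrac L2e_1),\tag{18}$$
is within $\frac12$ of the identity in operator norm.

Identify $H$ with $\ell^2(X)\otimes L^2([0,L)^{2d})$ by $F\mapsto(\Theta_kF|_{[0,L)^{2d}})_{k\in X}$. Fix an orthonormal basis of the second factor. Let $\Pi_j$ be the identity tensored with the projection onto the first $j$ basis vectors. Rellich's theorem on the cube gives
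$$\|1-\Pi_j\|_{H^1\to H}\longrightarrow0.\tag{19}$$

An operator has *finite propagation* if it enlarges supports by at most a fixed distance. Let $\mathcal B$ and $\mathcal R$ be the norm closures of the bounded finite propagation operators on $H$ and on $\ell^2(X)$, respectively. Thus $\mathcal R$ is the uniform Roe algebra of $X$. Since $\Pi_j\mathcal B\Pi_j=M_j(\mathcal R)$,
$$\mathcal A:=\{B\in\mathcal B:\|\Pi_jB\Pi_j-B\|\to0\}=\mathcal R\otimes\mathcal K,$$
where $\mathcal K$ denotes the compact operators.

We use the following basic facts of K-theory [Bl].

* Murray–von Neumann classes of projections in $\mathcal R\otimes\mathcal K$ correspond to isomorphism classes of finitely generated projective right $\mathcal R$-modules. The projection $\Pi_j$ corresponds to $\mathcal R^j$.
* The Grothendieck group of these classes is $K_0(\mathcal A)$. It injects into $K_0(\mathcal A^+)$, where $\mathcal A^+$ is the unitization.
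* Homotopic projections have the same $K_0$ class.

### Step 2: $P_0,P_1\in\mathcal A$, and $[P_0]=[P_1]$ in $K_0(\mathcal A)$

Put $A_j=\nabla_{x_j}-i\nabla_{\xi_j}$. Then $[A_j,A_k]=0$ and $[A_j,A_k^*]=2\delta_{jk}$. The Landau Hamiltonian $\sum A_j^*A_j$ has spectrum $\{0,2,4,\dots\}$. Its null space consists of the $L^2$ functions of the form $e^{-|z|^2/4}$ times an entire function of $x-i\xi$. By Bargmann's theorem, this space is $\operatorname{Ran}V$ [F, §1.6].

On $\Sigma=\bigwedge\mathbb C^d$, let $b_j^*$ be exterior multiplication by the $j$th basis vector, and let $\epsilon=(-1)^{\deg}$. Put
$$\mathsf c(x,\xi)=\sum_j\big((x_j-i\xi_j)b_j^*-(x_j+i\xi_j)b_j\big),$$
so that $\mathsf c(v)^2=-|v|^2$. On $H\otimes\Sigma$ define
$$D_0=\sum_{k=1}^{2d}\mathsf c(e_k)\nabla_{e_k}=\sum_j(b_j^*A_j+b_jA_j^*).$$
Then $D_0^2=\sum A_j^*A_j+2\deg$. So $0$ is isolated in the spectrum of $D_0$, and $\ker D_0=\operatorname{Ran}P_0\otimes\bigwedge^0\mathbb C^d$.

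Take the polar decomposition $(D\chi(t))^{-1}=Q(t)O(t)$. Here $Q\ge c>0$, the matrix $O$ is orthogonal and symplectic, and all derivatives of $Q$ and $O$ are bounded. In the coordinates $x-i\xi$, the matrix $O$ is unitary. Its action $\widehat O$ on $\Sigma$ preserves degree, is trivial in degree zero, and satisfies $\widehat O\mathsf c(v)\widehat O^{-1}=\mathsf c(Ov)$.

Put $D_1=(\widehat O\mathcal U)D_0(\widehat O\mathcal U)^{-1}$. Then $0$ is isolated in the spectrum of $D_1$, and $\ker D_1=\operatorname{Ran}P_1\otimes\bigwedge^0\mathbb C^d$. By (17), up to a bounded smooth matrix function, $D_1$ equals
$$\sum_k\mathsf c(Oe_k)\nabla_{QOe_k}=\sum_k\mathsf c(e_k)\nabla_{Qe_k}.$$

Let $D_s=(1-s)D_0+sD_1$ for $0\le s\le1$. These operators are symmetric and anticommute with $\epsilon$. They are uniformly elliptic, because $(1-s)I+sQ$ is uniformly positive.

Move each cube to the origin by $\Theta_k$, apply the interior elliptic estimate there, and sum over $k$. This gives
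$$\|F\|_{H^1}\lesssim\|D_sF\|+\|F\|$$
whenever the right side is finite. Since $C_c^\infty$ is dense in $H^1$, each $D_s$ is self-adjoint on $H^1\otimes\Sigma$. The resolvent identity shows that $(rD_s\pm i)^{-1}$ is norm continuous in $s\in[0,1]$ and $r>0$.

The principal symbol of $D_s$ is bounded on unit covectors, so $e^{i\tau D_s}$ has propagation $O(|\tau|)$ [Ch]. The formula
$$(rD_s+i)^{-1}=-i\int_0^\infty e^{-\tau}e^{i\tau rD_s}\,d\tau$$
shows that the matrix entries of this resolvent lie in $\mathcal B$. The resolvent and its adjoint map boundedly into $H^1\otimes\Sigma$. By (19), the entries lie in $\mathcal A$.

For a self-adjoint $D$ anticommuting with $\epsilon$, the operator $\epsilon(D-i)(D+i)^{-1}$ is a self-adjoint unitary. Hence
$$p(D)=\tfrac12(1-\epsilon)+i\epsilon(D+i)^{-1}$$
is a projection. The $p(rD_s)$ form a norm continuous family of projections in $M_{2^d}(\mathcal A^+)$.

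For $j=0,1$, the spectral gap implies that $i(rD_j+i)^{-1}$ converges in norm to the projection onto $\ker D_j$ as $r\to\infty$. So $P_j\in\mathcal A$, and $p(rD_j)$ converges to the orthogonal sum of $\frac12(1-\epsilon)$ and $P_j$, the latter acting in degree zero. These two limits are homotopic projections. Subtracting the class of $\frac12(1-\epsilon)$ gives $[P_0]=[P_1]$.

Let $\mathcal M_j$ be the module corresponding to $P_j$. We have proved
$$\mathcal M_0\oplus\mathcal R^k\cong\mathcal M_1\oplus\mathcal R^k\quad\text{for some }k.\tag{20}$$

### Step 3: cancellation

The algebra $\mathcal R$ does not have cancellation in general, but it has stable rank two [LW]. That is enough here. We include a direct proof of what we need, following the arguments of Bass and Rieffel.

**Lemma 9.** *If $\mathcal M=\mathcal R^2\oplus\mathcal N$ and $\mathcal M\oplus\mathcal R\cong\mathcal M'\oplus\mathcal R$ as right $\mathcal R$-modules, then $\mathcal M\cong\mathcal M'$.*

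*Proof.* We first show that left invertible columns are dense in $\mathcal R^2$. Let $a\in\mathcal R^2$ have propagation $r$. Tile $X$ by congruent boxes $Y$, and let $Y^-$ be the set of points of $Y$ at distance greater than $r$ from $X\setminus Y$. Take the boxes so large that $2|Y^-|\ge|Y|$.

Then $1_{Y^-}a=1_{Y^-}a1_Y$ is a $2|Y^-|\times|Y|$ matrix. Increase all its singular values by $\varepsilon$. Doing this in every box changes $a$ by a block diagonal operator of norm $\varepsilon$. The new column $a'$ satisfies $\|a'x\|\ge\varepsilon\|x\|$. So $(a'^*a')^{-1}a'^*$ is a left inverse over $\mathcal R$.

Now let $v=(a,u,b)\in\mathcal R^2\oplus\mathcal N\oplus\mathcal R$ correspond to $(0,1)\in\mathcal M'\oplus\mathcal R$. Then $(\mathcal M\oplus\mathcal R)/v\mathcal R\cong\mathcal M'$, and some module map sends $v$ to $1$. Write this as
$$fa+\phi(u,b)=1,$$
with a row $f$ and a module map $\phi:\mathcal N\oplus\mathcal R\to\mathcal R$.

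Choose a small column $\delta$ such that $a+\delta$ is left invertible and $1+\delta f$ is invertible. Then
$$a''=a+(1+\delta f)^{-1}\delta\,\phi(u,b)=(1+\delta f)^{-1}(a+\delta)$$
is left invertible. Three shear automorphisms of $\mathcal M\oplus\mathcal R$ now give
$$(a,u,b)\mapsto(a'',u,b)\mapsto(a'',0,1)\mapsto(0,0,1),$$
where the second uses a left inverse of $a''$. So the quotient by $v\mathcal R$ is also isomorphic to $\mathcal M$. ∎

To apply the lemma, we show that $\mathcal R^2$ is a direct summand of $\mathcal M_0$. Define an operator $\Xi$ on $H$ as follows. It vanishes on $\ker\Pi_2$, and it sends the two basis vectors of $\operatorname{Ran}\Pi_2$ over $k\in X$ to $VW(k)g$ and $VW(k+\frac L2e_1)g$.

Gaussian decay gives $\Xi\in\mathcal B$. Since $\Xi=P_0\Xi\Pi_2$, we have $\Xi\in\mathcal A$. The choice of $L$ in (18) gives $\|\Xi^*\Xi-\Pi_2\|\le\frac12$. Thus $\Xi(\Xi^*\Xi)^{-1/2}$, with the inverse taken in $\Pi_2\mathcal A\Pi_2$, is a partial isometry from $\Pi_2$ onto a subprojection of $P_0$. This gives the required summand.

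Applying Lemma 9 $k$ times to (20) gives $\mathcal M_0\cong\mathcal M_1$.

### Step 4: conclusion

There is therefore $B\in\mathcal A$ with $B^*B=P_0$ and $BB^*=P_1$. The operator $V^*\mathcal U^{-1}BV$ is unitary on $L^2(\mathbb R^d)$. Choose $B'$ of finite propagation with $\|B-B'\|<1$. Then
$$T=V^*\mathcal U^{-1}B'V$$
is invertible, and
$$(TW(t)g,W(z)g)=(B'VW(t)g,\ \mathcal UVW(z)g).$$
The functions $VW(t)g$ and $\mathcal UVW(z)g$ have uniform Gaussian decay away from $t$ and $\chi^{-1}(z)$, respectively. Since $B'$ is bounded and has finite propagation, the pairing is $O(e^{-c|z-\chi(t)|^2})$. So (15) holds, and $T\in\mathscr I^0_0(\chi)$. Theorem 2 is proved. ∎

## 8. Proof of Proposition 3

Suppose that a tame Lagrangian $\lambda=(x,\xi)$ has a phase function $\varphi$. We show that $\det(Dx+iD\xi)$ has a bounded continuous argument.

With $\gamma$ as in Section 4, put $Z(t)=\operatorname{diag}(I_n,0)+i\varphi''(\gamma(t))$. As in that section, $Z$ is invertible and has nonnegative real part. The sum of the principal arguments of its eigenvalues is a continuous argument of $\det Z$, bounded by $(n+N)\pi/2$.

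The real matrix $(D\gamma,K)$ is invertible, because both blocks are injective and $K^TD\gamma=0$. Moreover
$$Z\,(D\gamma,K)=\begin{pmatrix}Dx+iD\xi&*\\0&iK^TK\end{pmatrix}.$$
Taking determinants proves the claim.

The map $\chi(\zeta)=e^{i\log\langle\zeta\rangle}\zeta$ rotates each circle about the origin, so it is an area preserving diffeomorphism. Clearly $D\chi\in\Gamma^0_1$. For its twisted graph, the determinant above is the Jacobian of $(\chi,\bar\zeta)$ with respect to $(\operatorname{Re}\zeta,\operatorname{Im}\zeta)$. It equals
$$-2i\,\partial_\zeta\chi=-2i\,e^{i\log\langle\zeta\rangle}\Big(1+\frac{i|\zeta|^2}{2\langle\zeta\rangle^2}\Big).$$
Its continuous argument is unbounded, so no phase function exists.

Finally, let $\chi_s$, $0\le s\le1$, be the flow of a Hamiltonian with bounded Hessian. By Gronwall's inequality, $\partial_sD\chi_s$ is bounded. Also $|\partial_\zeta\chi_s|^2=1+|\partial_{\bar\zeta}\chi_s|^2\ge1$. Hence $\partial_\zeta\chi_1$ has a bounded continuous argument, and $\chi_1\ne\chi$. ∎
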